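# The 1-Schur property of ℓ₁ without subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalenda and Spurný proved that the norm oscillation of a bounded sequence in $\ell_1$ equals its weak oscillation. We give a short proof that extracts no subsequence, introduces no limit vector and uses no gliding hump. Baire's theorem gives the required inequality up to an error carried by a finite interval of coordinates. Averaging over disjoint intervals removes the error.

## 1. The theorem and its earlier proofs

For a bounded sequence $(x_k)$ in a Banach space $X$, let
$$\operatorname{ca}(x_k)=\inf_N\ \sup_{k,l\ge N}\|x_k-x_l\|,$$
and let $\delta(x_k)$ be the diameter of the set of weak\* cluster points of $(x_k)$ in $X^{**}$. The space has the *$C$-Schur property* if $\operatorname{ca}(x_k)\le C\delta(x_k)$ for every bounded sequence.

**Theorem** (Kalenda–Spurný [5, Theorem 1.3]). *Every bounded sequence $(x_k)$ in $\ell_1$ satisfies $\operatorname{ca}(x_k)=\delta(x_k)$.*

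**Previous work.** The case $\delta(x_k)=0$ is Schur's theorem of 1921. According to [5], Fabian observed in 2005 that $\ell_1$ has the $5$-Schur property. I know the following routes to the optimal constant $1$.

- The original proof [5] selects differences that nearly realize $\operatorname{ca}(x_k)$, passes to a coordinatewise convergent subsequence, and truncates the limit. It then extracts a further subsequence by a gliding hump, assembles a functional from the limit and the humps, and estimates the errors.
- Kalenda and Spurný [6] extended the theorem to duals of subspaces of $c_0(\Gamma)$ by a more elaborate gliding hump.
- Kalenda [4, Proposition 6.4] simplified and generalized that result, deducing the $1$-Schur property from asymptotic additivity of the norm along a subsequence. In $\ell_1$, that hypothesis is verified using a coordinatewise limit.
- The theorem also follows quickly from the standard block selection lemma: every bounded sequence in $\ell_1$ has a subsequence of the form $x+u_k+o(1)$ with disjointly supported $u_k$. A concise recent proof of this lemma, by diagonal selection, Fatou's lemma and a gliding hump, is in Núñez-Alarcón, Pellegrino and Serrano-Rodríguez [7, Lemma 2].

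**What is new.** Each of these routes first finds a well-structured subsequence and its limit vector. The proof in Section 2 omits that work altogether. It estimates all differences $x_k-x_l$ with $k,l$ large at once. Once the definition of $\delta$ is unpacked, its only tool is Baire's theorem for the Cantor set.

The use of Baire's theorem for the qualitative Schur theorem is classical; see [2, §V.5]. That argument bounds the head and the tail of a vector separately, and adding the two bounds gives the constant $2$. Here we bound the head and the tail *together*, at the price of a finite gap between them. The gap can begin wherever we like, so its cost can be averaged away.

The description of category in the Cantor set by finite intervals is familiar from set theory [1, §5], and averaging over disjoint blocks is a standard device. I have not found their combination used to prove this theorem.

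Section 2 is the entire proof for real scalars, the setting of [5]. Sections 3 and 4 are supplements, covering complex scalars, $\ell_1$-sums and the counterexample of [5]. Only the proofs are claimed as new.

## 2. The proof

We first unpack the definition of $\delta$, in any Banach space. By weak\* compactness, the numbers $\operatorname{Re}x^{**}(f)$, with $x^{**}$ a weak\* cluster point of $(x_k)$, are exactly the cluster values of $(\operatorname{Re}f(x_k))$. This gives the usual formula
$$\delta(x_k)=\sup_{\|f\|\le1}\Big(\limsup_k\operatorname{Re}f(x_k)-\liminf_k\operatorname{Re}f(x_k)\Big).\tag{1}$$
In particular, $\delta(x_k)\le\operatorname{ca}(x_k)$. For the decreasing sets
$$D_N=\{x_k-x_l:\ k,l\ge N\},$$
formula (1) also gives:
$$\text{if } c>\delta(x_k)\text{ and }\|f\|\le1,\text{ then }\operatorname{Re}f\le c\text{ on some }D_N.\tag{2}$$

**Proof of the Theorem.** Let $(x_k)$ be a bounded sequence in real $\ell_1$, and fix $c>\delta(x_k)$. We must show that $\operatorname{ca}(x_k)\le c$. Write $\|v\|_I=\sum_{j\in I}|v(j)|$.

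*Step 1. For every $m\ge0$ there are $M>m$ and $N$ such that*
$$\|v\|\le c+2\|v\|_{(m,M]}\qquad\text{for all }v\in D_N.\tag{3}$$

For $f$ in the Cantor set $K=\{-1,1\}^{\mathbb N}$, put
$$p_f(v)=\sum_{j\le m}|v(j)|+\sum_{j>m}f(j)v(j).$$
This is the maximum of the $2^m$ norm-one functionals obtained by varying the first $m$ signs of $f$. So, by (2), the sets
$$F_N=\{f\in K:\ p_f\le c\text{ on }D_N\}$$
cover $K$. They are closed, since $f\mapsto p_f(v)$ is continuous for each $v\in\ell_1$.

By Baire's theorem, some $F_N$ has an interior point. Thus $F_N$ contains every sign sequence that begins with a certain string, whose length $M$ we may take greater than $m$. Given $v\in D_N$, continue this string by $f(j)=\operatorname{sign}v(j)$ for $j>M$, where $\operatorname{sign}0=1$. Then $f\in F_N$, and the $j$-th term of $p_f(v)$ is $|v(j)|$ whenever $j\notin(m,M]$. Hence
$$\|v\|-2\|v\|_{(m,M]}\le p_f(v)\le c.$$

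*Step 2. Average.* Let $r>2$ be an integer. Since $m$ was arbitrary, there are $r$ disjoint intervals for which (3) holds. Take the largest of the corresponding $N$ and add the $r$ inequalities:
$$r\|v\|\le rc+2\|v\|\qquad\text{for all }v\in D_N.$$
Thus $\operatorname{ca}(x_k)\le rc/(r-2)$. Let $r\to\infty$. ∎

**Remark.** Steps 1 and 2 use only sign functionals, and they use neither the boundedness nor the particular form of the sets $D_N$. They therefore prove that, for *every* decreasing sequence of nonempty subsets $D_N$ of real $\ell_1$,
$$\inf_N\sup_{v\in D_N}\|v\|=\sup_{f\in\{-1,1\}^{\mathbb N}}\ \inf_N\sup_{v\in D_N}f(v),$$
where the value $+\infty$ is allowed. The inequality $\ge$ is trivial.

## 3. Complex scalars and ℓ₁-sums

The same two steps work with vector coordinates. Let $X=(\bigoplus_{j\in\mathbb N}X_j)_{\ell_1}$, over either scalar field. Let $(x_k)$ be bounded in $X$, and define $D_N$ as above. Put $\|v\|_I=\sum_{j\in I}\|v(j)\|$ and $K=\prod_jB_{X_j^*}=B_{X^*}$. For $0<\theta\le1$, $m\ge0$ and $f\in K$, set
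$$p_{m,f}(v)=\theta\sum_{j\le m}\|v(j)\|+\sum_{j>m}\operatorname{Re}f_j(v(j)).$$

**Proposition.** *Suppose that for every $m$ and every $f\in K$ we have $p_{m,f}\le c$ on some $D_N$. Then $\theta\operatorname{ca}(x_k)\le c$.*

*Proof.* Give each factor of $K$ the discrete topology. The product is completely metrizable. The map $f\mapsto p_{m,f}(v)$ is continuous because its series converges uniformly.

Fix $m$. As in Step 1, Baire's theorem gives $N$ and a string $(f_1,\dots,f_M)$ with $M>m$, all of whose continuations $f$ satisfy $p_{m,f}\le c$ on $D_N$. Given $v\in D_N$, continue the string by norming functionals of the vectors $v(j)$, $j>M$. This yields
$$\theta\|v\|\le c+2\|v\|_{(m,M]}.$$
Adding over $r$ disjoint intervals gives $(r\theta-2)\|v\|\le rc$ on some $D_N$. Let $r\to\infty$. ∎

We record two known consequences.

**(a) The Theorem holds in real or complex $\ell_1(\Gamma)$, for any set $\Gamma$** (see [5, 6]).

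First consider complex $\ell_1$. Take $c>\delta(x_k)$ and $\theta=\cos(\pi/q)$ with an integer $q\ge3$. For each $z\in\mathbb C$, some $q$-th root of unity $\omega$ satisfies $\operatorname{Re}(\omega z)\ge\theta|z|$. So $p_{m,f}$ is at most the maximum of the real parts of $q^m$ functionals in $K$. By (2), the Proposition applies. Let $q\to\infty$ and $c\downarrow\delta(x_k)$.

A sequence in $\ell_1(\Gamma)$ is supported on a countable set. By (1) and the Hahn–Banach theorem, $\delta$ and $\operatorname{ca}$ are unchanged by linear isometric embeddings. The general case follows.

**(b) If every $X_j$ has the Schur property, so does $X$** (see [8]).

Let $(x_k)$ be weakly null, so that $\delta(x_k)=0$. Take $\theta=1$ and any $c>0$. For large $N$, the first sum in $p_{m,f}$ is at most $c/2$ on $D_N$, because $\|x_k(j)\|\to0$ for each $j$. The same holds for the second sum, by (2). The Proposition gives $\operatorname{ca}(x_k)=0$, so $x_k\to0$ in norm.

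## 4. The counterexample

For completeness we also verify the second result of [5]. The space is the one constructed there, but we need no description of its bidual by measures on $\beta\mathbb N$.

Recall that $X$ is *$L$-embedded* if $X^{**}=X\oplus_1Z$ for some closed subspace $Z$. We use two standard facts: $\ell_1^{**}=\ell_1\oplus_1c_0^\perp$, and $\ell_1$-sums of $L$-embedded spaces are $L$-embedded [3, Proposition IV.1.5].

**Example** ([5, Example 1.4]). *There is a separable $L$-embedded space with the Schur property that fails the $C$-Schur property for every $C$.*

*Proof.* For $\alpha>0$, let $E_\alpha$ be $\ell_1$ with the equivalent norm $\alpha\|x\|_1+\|x\|_2$. Put $X=(\bigoplus_nE_{1/n})_{\ell_1}$. This space is separable, and it has the Schur property by the Theorem and (b).

Let $T:\ell_1\to\ell_2$ be the inclusion. The map $x\mapsto(\alpha x,Tx)$ embeds $E_\alpha$ isometrically in $\ell_1\oplus_1\ell_2$, so its second adjoint is also an isometry. Since $T^*$ takes values in $c_0$, the operator $T^{**}$ vanishes on $c_0^\perp$. Therefore
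$$\|x+s\|_{E_\alpha^{**}}=\|x\|_{E_\alpha}+\alpha\|s\|_{\ell_1^{**}}\qquad(x\in\ell_1,\ s\in c_0^\perp).\tag{4}$$
Hence each $E_\alpha$ is $L$-embedded, and so is $X$.

The weak\* cluster points of the unit vector basis $(e_k)$ lie in $c_0^\perp$ and have $\ell_1^{**}$-norm at most $1$. By (4), in $E_{1/n}$ we have $\delta(e_k)\le2/n$, whereas $\operatorname{ca}(e_k)\ge\sqrt2$. Since $X$ contains every $E_{1/n}$ isometrically, it has no $C$-Schur property. ∎
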